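\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ph}{{\varphi}}
\newcommand{\ow}[1]{\widetilde{#1}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[Characterization of uniform transience]{Note on the
characterization of uniformly transient graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Lenz, Schmidt and Wojciechowski showed that uniform transience
of a graph can be expressed by decay at infinity, by an inequality for
the supremum norm, by a Feller-type property and by a lower bound on
capacities. We give a short, self-contained proof of their theorem in
its full generality. The proof is a single cycle of implications with
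one substantial step, in which an explicit function and dominated
convergence replace both the closed graph theorem and the theory of
extended Dirichlet spaces. It also shows that the Feller-type property
need only be tested on one finite measure.
\end{abstract}

\maketitle

\section*{Introduction}

Potential theory describes the behavior of an infinite graph at large
by the energy of functions on its vertices. A connected graph is
transient if a finitely supported function needs a definite amount of
energy in order to take the value one at a given vertex. It is
\emph{uniformly transient} if this amount is bounded below
independently of the vertex. The latter condition occurs in the study
of heat kernels and random walks, see e.g.\ \cite{BCG,Win}, and it has
strong spectral consequences, see e.g.\ \cite{HKSW,KLSW}.

\smallskip

The main theorem of Keller, Lenz, Schmidt and Wojciechowski
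\cite[Theorem~2.1]{KLSW} turns this quantitative condition into a
qualitative one: all functions with Dirichlet boundary conditions
vanish at infinity. Here, the boundary conditions may be imposed with
or without reference to a measure. Related characterizations are given
in \cite{LSS} in terms of Poincar\'e inequalities and in
\cite[Section~5.5]{KPP} for Schr\"odinger operators, where earlier
results of Kasue and Pinchover are discussed as well.

\smallskip

The proof in \cite{KLSW} has three substantial ingredients:
\begin{itemize}
\item completeness of the energy space and the closed graph theorem,
which bound the supremum of a function by its energy and its value at
a base point,
\item a separate argument which rules out recurrence and thereby
removes the base point,
\item the identity $D(Q^{(D)}_m)=\ow D_0\cap\ell^2(X,m)$, which brings
in the measures and is obtained from the theory of extended Dirichlet
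spaces \cite[Theorem~1.5.2]{FOT}.
\end{itemize}

Here, one construction does the work of all three. If the capacities of
points are not bounded away from zero, we pick test functions $\ph_n$
with summable energies and consider
$$f=\min\{1,\sup_n|\ph_n|\}.$$
This function equals one at infinitely many vertices and, by dominated
convergence, it belongs to the form domain for every finite measure.
Thus, the weakest condition of the theorem implies the strongest one,
and the other implications can be read off from the definitions. The
only result we use without proof is the dominated convergence theorem
for series.

\smallskip

Taking a supremum of test functions is a known device. It is borrowed
from the standard proof that Sobolev capacities are countably
subadditive, see e.g.\ \cite[Section~4.7]{EG} and \cite{KM}. On graphs,
the closest argument we know of is due to Lenz, Puchert and Schmidt
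\cite[Section~3]{LPS}. To characterize boundary sets of capacity zero,
they sum functions of small norm in a Hilbert space and use truncation
to pass from one finite measure to all of them. The contribution of
this note is the observation that a single truncated supremum closes
the whole cycle of implications, for transient and recurrent graphs
alike.

\smallskip

The notation is set up in Section~\ref{s:framework}. The theorem is
stated and proven in Section~\ref{s:main}.

\section{Framework: graphs, energy and capacity}\label{s:framework}

This section collects the definitions entering the theorem, in the
notation of \cite{KLSW}, and records the one consequence of
connectedness that we need.

\bigskip

Throughout, $X$ is a countably infinite set and all functions are
real-valued. We write $C_c(X)$ for the functions of finite support and
$C_0(X)$ for their limits in the supremum norm $\|\cdot\|_\infty$. In
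particular, a function in $C_0(X)$ takes the value $1$ at only finitely
many points.

\smallskip

A \emph{graph} $(b,c)$ over $X$ consists of a function
$c:X\to[0,\infty)$ and a symmetric function
$b:X\times X\to[0,\infty)$ with $b(x,x)=0$ and
$\sum_{y}b(x,y)<\infty$ for each $x\in X$. We call $x$ and $y$
\emph{neighbors} if $b(x,y)>0$. A vertex may have infinitely many
neighbors. The graph is \emph{connected} if any two vertices are joined
by a finite chain of neighbors. The \emph{energy} of a function $f$ on
$X$ is
$$\ow Q(f):=\frac12\sum_{x,y\in X}b(x,y)|f(x)-f(y)|^2
+\sum_{x\in X}c(x)|f(x)|^2 .$$
It is finite for $f\in C_c(X)$, and the \emph{capacity} of $x\in X$ is
$$\capa(x):=\inf\{\ow Q(\ph):\ph\in C_c(X),\ \ph(x)=1\}.$$

A \emph{measure of full support} is a function $m:X\to(0,\infty)$. It
is \emph{finite} if $m(X):=\sum_x m(x)<\infty$. As $X$ is countable,
such finite measures exist. For a vertex $o$ and a measure $m$ of full
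support we put
$$\|f\|_o^2:=\ow Q(f)+|f(o)|^2,\qquad
\|f\|_{\ow Q,m}^2:=\ow Q(f)+\sum_{x\in X}m(x)|f(x)|^2 .$$
The two spaces of functions with Dirichlet boundary conditions are
$$\ow D_0:=\overline{C_c(X)}^{\,\|\cdot\|_o},\qquad
D(Q^{(D)}_m):=\overline{C_c(X)}^{\,\|\cdot\|_{\ow Q,m}},$$
where each closure is taken among the functions on $X$ for which the
respective norm is finite.

\smallskip

Connectedness enters only through the following standard fact.

\begin{lemma}[Propagation of limits]\label{l:propagation}
Suppose that $(b,c)$ is connected and that $(g_n)$ is a sequence of
functions with $\ow Q(g_n)\to0$. If $(g_n)$ converges to $a\in\R$ at
one vertex, then it converges to $a$ at every vertex.
\end{lemma}

\begin{proof}
Since $b(x,y)|g_n(x)-g_n(y)|^2\le\ow Q(g_n)$, convergence to $a$ passes
from any vertex to each of its neighbors.
\end{proof}

Taking $a=0$, we see that on a connected graph convergence in
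$\|\cdot\|_o$ implies pointwise convergence. Hence, it implies
convergence in $\|\cdot\|_{o'}$ for any other vertex $o'$, and the
space $\ow D_0$ is the same for all choices of $o$.

\section{The characterization of uniform transience}\label{s:main}

We now state and prove the theorem of \cite{KLSW}, keeping the labels
used there. Afterwards, we comment on the argument.

\bigskip

\begin{theorem}[Characterization of uniform transience]\label{t:main}
For a connected graph $(b,c)$ over $X$, each of the following
conditions implies all of the others:
\begin{itemize}
\item[(i)] $\ow D_0\subseteq C_0(X)$.

\item[(ii)] For some $C\ge0$, every $\ph\in C_c(X)$ satisfies
$\|\ph\|_\infty\le C\,\ow Q(\ph)^{1/2}$.

\item[(ii$'$)] For one (every) vertex $o$ there is $C_o\ge0$ such that
every $\ph\in C_c(X)$ satisfies $\|\ph\|_\infty\le C_o\|\ph\|_o$.

\item[(iii)] $D(Q^{(D)}_m)\subseteq C_0(X)$ for every measure $m$ of
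full support.

\item[(iii$'$)] $D(Q^{(D)}_m)\subseteq C_0(X)$ for one (every) finite
measure $m$ of full support.

\item[(iv)] $\inf_{x\in X}\capa(x)>0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{KLSW}, condition (iii$'$) is stated for every finite measure.
In the cycle below, (ii$'$) and (iii$'$) are derived in the version
``every'' and used in the version ``one''. So, both versions of each
are covered.
\end{remark}

\begin{proof}
(iv) $\Longrightarrow$ (ii): If $\ph(x)\ne0$, testing the capacity
with $\ph/\ph(x)$ gives $\capa(x)|\ph(x)|^2\le\ow Q(\ph)$. Thus, we can
take $C=(\inf_x\capa(x))^{-1/2}$.

\smallskip

(ii) $\Longrightarrow$ (ii$'$): We have
$\ow Q(\ph)^{1/2}\le\|\ph\|_o$ for every vertex $o$.

\smallskip

(ii$'$) $\Longrightarrow$ (i): Given $f\in\ow D_0$, choose
$\ph_n\in C_c(X)$ with $\|f-\ph_n\|_o\to0$, where $o$ is as in
(ii$'$). The sequence $(\ph_n)$ is uniformly Cauchy by (ii$'$) and
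converges pointwise to $f$ by Lemma~\ref{l:propagation}. Hence, it
converges uniformly to $f$.

\smallskip

(i) $\Longrightarrow$ (iii): The inequality
$\|\cdot\|_o^2\le(1+m(o)^{-1})\|\cdot\|_{\ow Q,m}^2$ gives
$D(Q^{(D)}_m)\subseteq\ow D_0$.

\smallskip

(iii) $\Longrightarrow$ (iii$'$): This is a special case.

\smallskip

(iii$'$) $\Longrightarrow$ (iv): Suppose that (iv) fails. Then, for
$n\ge1$, there are vertices $x_n$, not necessarily distinct, and
$\ph_n\in C_c(X)$ with
$$\ph_n(x_n)=1\qquad\text{and}\qquad\ow Q(\ph_n)\le2^{-n}.$$
Put
$$f_N:=\min\{1,\max_{n\le N}|\ph_n|\}\in C_c(X),\qquad
f:=\min\{1,\sup_{n}|\ph_n|\},$$
so that $(f_N)$ increases pointwise to $f$. We show that $f$ violates
the inclusion in (iii$'$) for each finite measure $m$ of full support.

\smallskip

\emph{The function $f$ is not in $C_0(X)$:} We have $f(x_n)=1$ for all
$n$, which settles the claim if there are infinitely many distinct
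$x_n$. Otherwise, one vertex is repeated along a subsequence. Along
this subsequence $\ph_n\to1$ pointwise by Lemma~\ref{l:propagation},
and so $f=1$ on the infinite set $X$.

\smallskip

\emph{The function $f$ is in $D(Q^{(D)}_m)$:} Truncation at $1$ does
not increase differences. Together with the triangle inequality for the
maximum norm on $\R^N$, this gives
$$|f_N(x)-f_N(y)|^2\le\max_{n\le N}|\ph_n(x)-\ph_n(y)|^2
\le\sum_{n=1}^\infty|\ph_n(x)-\ph_n(y)|^2 .$$
In the limit $N\to\infty$, the last sum bounds $|f(x)-f(y)|^2$ as well.
For $g_N:=f-f_N$, which satisfies $0\le g_N\le f$, we obtain
\begin{align*}
b(x,y)|g_N(x)-g_N(y)|^2
&\le4\sum_{n=1}^\infty b(x,y)|\ph_n(x)-\ph_n(y)|^2,\\
c(x)|g_N(x)|^2&\le\sum_{n=1}^\infty c(x)|\ph_n(x)|^2,\\
m(x)|g_N(x)|^2&\le m(x).
\end{align*}
Thus, the series defining $\|g_N\|_{\ow Q,m}^2$ is dominated term by
term by a series which is independent of $N$ and has sum at most
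$$4\sum_{n=1}^\infty\ow Q(\ph_n)+m(X)<\infty.$$
In particular, $f=f_1+g_1$ has finite norm. As $g_N\to0$ pointwise,
dominated convergence yields $\|f-f_N\|_{\ow Q,m}\to0$, that is,
$f\in D(Q^{(D)}_m)$.
\end{proof}

\begin{remark}[Context of the proof]\leavevmode
\begin{itemize}
\item The first five implications are routine and are treated as such
in \cite{KLSW}. The simplification lies in the last one, which makes it
unnecessary to return from (iii$'$) to (i), from (i) to (ii$'$) and
from (ii$'$) to (ii) by three separate arguments.

\item The truncation serves two purposes. First, it makes $f$ finite
whether or not the graph is transient, whereas the series
$\sum_n|\ph_n|$ diverges everywhere if a vertex is repeated infinitely
often. In that case, the construction recovers the classical fact that
$1\in\ow D_0$ on a recurrent graph, see e.g.\ \cite{Soa}. Second, it
lets $m$ itself dominate the $\ell^2$-part of the norm. This is why no
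control on the $\ell^2$-norms of the $\ph_n$ is needed and why the same
$f$ works for all finite measures.

\item Finiteness cannot be dropped if only one measure is tested.
Indeed, for $m\equiv1$ we have
$D(Q^{(D)}_m)\subseteq\ell^2(X)\subseteq C_0(X)$ on every graph.
\end{itemize}
\end{remark}

\end{document}
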